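# A short proof of the join–ear inequality for regular matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Bérczi and Nalam proved that a connected regular matroid with at least two elements satisfies $\eta\le 6\mu-2$, where $\mu$ is the maximum size of a join and $\eta$ is Frank's ear-decomposition parameter. Their proof rests on Seymour's decomposition theorem and Frank's min–max theorem. We give a short proof that uses neither and yields the stronger bound $\eta\le 5\mu-1$. It consists of one dimension count for polynomials and one greedy choice of ears.

## 1. Introduction

Let $M$ be a matroid of rank $r$ on a finite set $E$. A *join* is a set $J\subseteq E$ with $|J\cap C|\le |C|/2$ for every circuit $C$. The maximum size of a join is denoted by $\mu=\mu(M)$.

Let $C_1,\dots,C_t$ be circuits. Put $D_i=C_1\cup\dots\cup C_i$ and $P_i=C_i\setminus D_{i-1}$, where $D_0=\emptyset$. The sequence is an *ear decomposition*, with *lobes* $P_i$, if $D_t=E$ and, for every $i\ge2$:

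- $C_i$ meets both $D_{i-1}$ and $E\setminus D_{i-1}$;
- no circuit $C$ meeting both sets satisfies $C\setminus D_{i-1}\subsetneq P_i$.

For connected $M$ with $|E|\ge2$, let $\varphi$ be the minimum number of lobes of even size in an ear decomposition, and put
$$\eta=\frac{r+\varphi}{2}.$$

### Previous results

Frank [3] proved that $\eta=\mu$ for graphic matroids. Bai, Bérczi and Nalam [1] showed that equality can fail for cographic matroids. They proved $\mu\le\eta$ for binary matroids, and $\eta\le c_0\mu$ with $c_0\approx5.42$ for cographic matroids. Their main theorem is that
$$\eta\le 6\mu-2$$
for every connected regular matroid with at least two elements. The one-element matroids are exceptions in [1] as well: a coloop has no ear decomposition, and a loop has $\eta=\mu=0$.

Their proof is the only one I know of. It combines $\eta\le r$ with the inequality $r\le6\mu-2$, which is proved by induction using Seymour's decomposition theorem [8]. The base cases use Frank's theorem, an entropy estimate for cographic matroids, and a list of the circuits of $R_{10}$. Further lemmas handle parallel elements, 2-sums and 3-sums.

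### What is new

**Theorem 1.** *Every connected regular matroid with at least two elements satisfies*
$$\eta\le 5\mu-1\le 6\mu-2 .$$

This improves both the regular and the cographic bound of [1]. The main point, however, is the proof, which treats all regular matroids at once and uses no structure theorem. It has two independent parts.

**Proposition 2.** *Every regular matroid of rank $r\ge1$ satisfies $2^r\le\binom{r+2\mu}{r}$. Consequently $r<7\mu$.*

**Proposition 3.** *Every connected binary matroid with at least two elements satisfies $\varphi\le (r+2\mu)/3$.*

*Proof of Theorem 1.* The matroid is binary and has positive rank. Proposition 2 gives $r<7\mu$, and in particular $\mu\ge1$. Proposition 3 then gives $\varphi<3\mu$. Since $r$, $\varphi$ and $\mu$ are integers,
$$\eta=\frac{r+\varphi}{2}\le\frac{(7\mu-1)+(3\mu-1)}{2}=5\mu-1\le6\mu-2. \qquad\blacksquare$$

Sections 2 and 3 prove the two propositions from linear algebra and the basic properties of circuits and contraction.

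Proposition 2 has the constant 7, whereas the intermediate rank inequality of [1] has the constant 6. Proposition 3 more than makes up the difference. For completeness, the appendix gives a shortened proof of that intermediate inequality too. The appendix does use Seymour's theorem, and it plays no part in the proof of Theorem 1.

### Sources of the ideas

The view of joins as minimum-weight coset representatives is known; see Frank [3] and Solé and Zaslavsky [10]. Lemma 4 below is the easy direction of Ghouila-Houri's characterization of total unimodularity [4], and I include its standard proof (see [7, Theorem 19.3]).

Counting independent polynomials is a standard method [2], and expressing parities by low-degree polynomials in another characteristic is familiar from Smolensky [9]. The squares $\langle a_e,y\rangle^2$ used below also give a classical route to Heller's bound [5] on the size of a simple regular matroid. As far as I know, the application to joins is new, as are both propositions.

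## 2. The dimension count

A matroid is *regular* if it is represented over $\mathbb R$ by a totally unimodular matrix, that is, a matrix whose square subdeterminants all lie in $\{0,\pm1\}$. This is equivalent to representability over every field [6, Theorem 6.6.3].

Fix such a matrix for $M$. After deleting redundant rows, it has $r$ rows and columns $a_e\in\mathbb Z^r$, $e\in E$. A subdeterminant is nonzero exactly when it is odd, so the same columns represent $M$ over $\mathbb F_2$. In particular, they span $\mathbb F_2^r$, and the columns of any circuit sum to zero modulo 2.

**Lemma 4.** *For every $u\in\{0,1\}^r$ there is a vector $y_u\in\mathbb Z^r$ such that $y_u\equiv u\pmod 2$ and $\langle a_e,y_u\rangle\in\{0,\pm1\}$ for all $e\in E$.*

*Proof.* Consider the set of all $z\in\mathbb R^r$ satisfying
$$\Big\lfloor \tfrac12\langle a_e,u\rangle\Big\rfloor\le\langle a_e,z\rangle\le\Big\lceil \tfrac12\langle a_e,u\rangle\Big\rceil\qquad(e\in E).$$
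It contains $u/2$, and it is bounded because the $a_e$ span $\mathbb R^r$. Hence it has a vertex $z$. This vertex solves an $r\times r$ integer linear system with determinant $\pm1$, so $z\in\mathbb Z^r$. Take $y_u=u-2z$. $\blacksquare$

*Proof of Proposition 2.* For each $v\in\{0,1\}^r$, choose a smallest set $J_v\subseteq E$ with
$$\sum_{e\in J_v}a_e\equiv v\pmod 2 .$$
For any circuit $C$, the set $J_v\triangle C$ has the same sum modulo 2. So $|J_v\triangle C|\ge|J_v|$, which says that $|J_v\cap C|\le|C|/2$. Thus $J_v$ is a join, and the real polynomial
$$p_v(y)=\prod_{e\in J_v}\bigl(1-2\langle a_e,y\rangle^2\bigr),\qquad y\in\mathbb R^r,$$
has degree at most $2\mu$.

For $t\in\{0,\pm1\}$ we have $1-2t^2=(-1)^t$. At the points given by Lemma 4, therefore,
$$p_v(y_u)=\prod_{e\in J_v}(-1)^{\langle a_e,y_u\rangle}=(-1)^{\langle v,u\rangle}.$$
The $2^r\times2^r$ matrix $\bigl((-1)^{\langle v,u\rangle}\bigr)_{v,u}$ has nonzero, pairwise orthogonal rows. Hence the $2^r$ polynomials $p_v$ are linearly independent. The polynomials of degree at most $2\mu$ in $r$ variables form a space of dimension $\binom{r+2\mu}{r}$, so
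$$2^r\le\binom{r+2\mu}{r}.$$

By the binomial theorem, $\binom{r+2\mu}{r}(3/4)^r(1/4)^{2\mu}\le1$. It follows that $(3/2)^r\le16^\mu$. Since $r\ge1$, this forces $\mu\ge1$. Finally, $16<2187/128=(3/2)^7$, so $r<7\mu$. $\blacksquare$

## 3. The greedy ear decomposition

In this section $M$ is connected and binary, and $|E|\ge2$. Connectedness means that any two elements lie in a common circuit. We use two basic facts about the contraction of a set $D\subseteq E$.

**(F1)** The circuits of $M/D$ are the minimal nonempty sets of the form $C\setminus D$, where $C$ is a circuit of $M$ [6, Section 3.1].

**(F2)** If $C$ is a circuit of $M$, then every $e\in C\setminus D$ lies in a circuit of $M/D$ contained in $C\setminus D$. Indeed, $C-e$ spans $e$ in $M$, so $(C\setminus D)-e$ spans $e$ in $M/D$.

Call a circuit $P$ of $M/D$ *admissible for $D$* if $D=\emptyset$ or $P$ is independent in $M$.

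Suppose that $P_1,\dots,P_t$ partition $E$, and that each $P_i$ is admissible for $D_{i-1}=P_1\cup\dots\cup P_{i-1}$. Then these sets are the lobes of an ear decomposition. To see this, use (F1) to write $P_i=C_i\setminus D_{i-1}$ with $C_i$ a circuit of $M$. For $i\ge2$ the set $P_i$ is independent in $M$, so $C_i$ meets $D_{i-1}$. The required minimality also follows from (F1).

Since $P_i$ is a circuit of $M/D_{i-1}$, we also have
$$r(D_i)-r(D_{i-1})=|P_i|-1. \tag{1}$$

**Lemma 5.** *Let $D\subseteq E$.*

*(a) Every $e\in E\setminus D$ lies in a set admissible for $D$.*

*(b) If $M/D$ has a circuit of size at least 3, then some set of size at least 3 is admissible for $D$.*

*Proof.* Both parts are clear when $D=\emptyset$, so assume $D\neq\emptyset$.

(a) Choose a circuit $C$ of $M$ that contains $e$ and meets $D$. Then $C\setminus D$ is independent in $M$, so the circuit of $M/D$ given by (F2) is admissible.

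(b) Suppose not. Let $Q$ be a circuit of $M/D$ with $|Q|\ge3$, and let $e\in Q$. By (a), $e$ lies in an admissible set. This set has at most two elements and cannot be a proper subset of $Q$. So it is $\{e,f\}$ for some $f\notin Q$.

The elements $e$ and $f$ are parallel in $M/D$, so $Q'=Q-e+f$ is also a circuit of $M/D$. Neither $Q$ nor $Q'$ is admissible, so both are dependent in $M$. Their proper subsets are independent in $M/D$, hence in $M$. Thus $Q$ and $Q'$ are circuits of $M$.

In a binary representation of $M$, the columns of $Q$ sum to zero, and so do those of $Q'$. Therefore $e$ and $f$ have the same column. This contradicts the independence of $\{e,f\}$ in $M$. $\blacksquare$

*Proof of Proposition 3.* Starting from the empty set, add admissible sets of size at least 3 for as long as possible. Call this the first phase, and let $D$ be the union of the sets added. By Lemma 5(b), every circuit of $M/D$ has size at most 2. In a second phase, use Lemma 5(a) to complete the ear decomposition with arbitrary admissible sets.

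Let $J$ be a basis of $M/D$. We claim that $J$ is a join of $M$. Let $C$ be a circuit of $M$. An element $e\in J\cap C$ is not a loop of $M/D$, so by (F2) it is parallel in $M/D$ to another element $e'\in C\setminus D$. No two elements of $J$ are parallel in $M/D$. Hence $e\mapsto e'$ is an injection from $J\cap C$ into $C\setminus J$. This proves the claim, and so $|J|\le\mu$.

The first phase raises the rank by $r-|J|$ in total. Each of its even lobes has size at least 4, so by (1) it raises the rank by at least 3. The second phase raises the rank by $|J|$ in total, and each of its even lobes raises the rank by at least 1. Therefore
$$\varphi\le\frac{r-|J|}{3}+|J|=\frac{r+2|J|}{3}\le\frac{r+2\mu}{3}. \qquad\blacksquare$$

This completes the proof of Theorem 1.

## Appendix. The intermediate rank inequality of [1]

On the way to their theorem, Bai, Bérczi and Nalam prove that every regular matroid satisfies
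$$r\le6\mu-2\kappa,$$
where $\kappa$ is the number of components of positive rank. The following proof keeps their strategy. It dispenses with Frank's theorem, the entropy calculus, the circuits of $R_{10}$, and the 2-sum and 3-sum operations.

We use Seymour's theorem in the following form ([8]; see also [6, Chapter 13]).

> If a regular matroid is not graphic, not cographic and not $R_{10}$, then its ground set has a partition $(X,Y)$ such that $\lambda:=r(X)+r(Y)-r\le2$ and $|X|,|Y|\ge2^\lambda$.

Both $r$ and $\mu$ are additive over components. So it suffices to prove $r+2\le6\mu$ for every regular matroid with $r\ge1$. We use induction on $r$.

In any binary representation, $\mu$ is the least $k$ such that every vector of the column space is a sum of at most $k$ columns. Indeed, Section 2 showed that a smallest set with a given sum is a join. Conversely, if a join $J$ and a set $J'$ have the same sum, then $J\triangle J'$ is a disjoint union of circuits, so $|J|\le|J'|$. In particular $\mu\ge1$, and we may assume that $M$ is simple.

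**Graphic matroids.** Represent $M$ by the incidence matrix of a connected graph with $r+1$ vertices. The column space consists of all vectors of even weight, so it contains a vector of weight at least $r$. Each column has weight 2. Hence $r\le2\mu\le6\mu-2$.

**Non-graphic cographic matroids, and $R_{10}$.** In these cases $m:=|E|\le3(r-1)$. For $R_{10}$ this reads $10\le12$. Otherwise $M=M^*(G)$, where $G$ is connected and has $n\ge2$ vertices. As $M$ is simple, all degrees in $G$ are at least 3, so $r-1=m-n\ge m/3$.

Counting sums of at most $\mu$ columns gives
$$2^r\le\sum_{i\le\mu}\binom mi\le10^\mu(11/10)^m\le10^\mu(4/3)^{r-1}.$$
Thus $2(3/2)^{r-1}\le10^\mu$. Since $2(3/2)^4>10$ and $(3/2)^6>10$, this rules out $r\ge6\mu-1$.

**All other regular matroids.** Take $(X,Y)$ from Seymour's theorem. In a simple binary matroid, a set of rank at most $\lambda$ has fewer than $2^\lambda$ elements, so $r(X),r(Y)>\lambda$. The regular matroids $M/X$ and $M/Y$ have ranks $r(Y)-\lambda$ and $r(X)-\lambda$. These ranks are positive and sum to $r-\lambda$, so the induction hypothesis applies to both.

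Let $C$ be a circuit of $M$. Since $M$ is binary, $C\cap Y$ is a disjoint union of circuits of $M/X$, and $C\cap X$ is a disjoint union of circuits of $M/Y$. Hence the union of a join of $M/X$ and a join of $M/Y$ is a join of $M$. Using $\lambda\le2$, we obtain
$$r+2\le\bigl(r(M/X)+2\bigr)+\bigl(r(M/Y)+2\bigr)\le6\mu(M/X)+6\mu(M/Y)\le6\mu. \qquad\blacksquare$$
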